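\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\qp}[1]{(\!(#1)\!)}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LG}{LG}

\begin{document}

\title{Positivity of the dual Schubert basis in quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

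\begin{abstract}
For an arbitrary flag variety $G/P$, we give a cancellation-free formula for the basis of equivariant quantum $K$-theory that is dual to the Schubert structure sheaves under the quantum $K$-metric. The formula is a finite sum with coefficients $\pm1$. We show that products of dual classes have finite expansions with alternating signs, and likewise for products that mix the two bases. This proves two conjectures of Buch, Chaput, Mihalcea, and Perrin in full generality. For cominuscule varieties we confirm their conjecture that exceptional degrees always occur. We also answer their question about the singularities of boundary curve neighborhoods: these are rational in the minuscule case, but can be non-normal in a Lagrangian Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positivity in the dual basis}

Let $X=G/P_X$ be a complex flag variety, and let $\QK_T(X)$ be its small equivariant quantum $K$-theory ring \cite{Gi,Lee}. The two opposite families of Schubert varieties give bases $\cO^w=[\cO_{X^w}]$ and $\cO_w=[\cO_{X_w}]$, indexed by $w\in W^X$. Givental's quantum $K$-metric defines two further bases by
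\[
 \qp{\cI^u,\cO_w}=\delta_{u,w}=\qp{\cO^u,\cI_w}.
\]
The class $\cI^u$, written $\cI_q^u$ in \cite{BCMP22}, is a deformation of the ideal sheaf of the boundary of $X^u$.

Buch, Chaput, Mihalcea, and Perrin proved in \cite{BCMP22} that the non-equivariant structure constants of the basis $\{\cO^w\}$ alternate in sign for minuscule varieties and quadrics. They have since obtained the equivariant statement for every $X$ \cite{BCMP26}; see \cite{GB} for an independent proof when $X=G/B$.

In \cite[\S8.2]{BCMP22} they make two conjectures about the dual basis of an arbitrary flag variety. The first says that $\cI^w$ is a finite alternating combination of the classes $q^d\cO^u$. The second says that the expansion
\begin{equation}\label{eq:A}
 \cI^u\star\cI^v=\sum_{w,d}A^{w,d}_{u,v}\,q^d\,\cI^w
\end{equation}
is finite and has equivariantly alternating signs. For cominuscule $X$, the first follows from a formula of Summers \cite{Su}. For the second, \cite{BCMP22} proves finiteness in the cominuscule case, and the non-equivariant signs for minuscule varieties and quadrics. A related Pieri case for the affine Grassmannian of type A appears in \cite{Bra}.

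Our first result treats all of these bases together. Let $\Delta$ be the set of simple roots, and put $y_\beta=[\C_{-\beta}]-1$ for $\beta\in\Delta$ and $\deg(q^d)=\int_d c_1(T_X)$.

\begin{thm}\label{thm:pos}
Let $X$ be any flag variety and let $u,v,w\in W^X$. Choose
\[
 \cF_1\in\{\cO^u,\cI^u\},\qquad \cF_2\in\{\cO^v,\cI^v\},\qquad
 \cF_3\in\{\cO_w,\cI_w\},
\]
with at least one dual class among them, and write $\qp{\cF_1\star\cF_2,\cF_3}=\sum_d c_d\,q^d$. Then only finitely many $c_d$ are non-zero, and
\[
 (-1)^{\ell(uvw)+\deg(q^d)}\,c_d\in\N[\,y_\beta:\beta\in\Delta\,].
\]
\end{thm}

The choice $(\cI^u,\cI^v,\cO_w)$ gives $c_d=A^{w,d}_{u,v}$ and proves the second conjecture. The choice $(\cI^u,\cO^v,\cO_w)$ gives the coefficients of $\cO_w\star\cO^v$ in the basis $\{\cO_u\}$, whose equivariant positivity was left open in \cite[\S8.4]{BCMP22}. For the choice $(\cO^u,\cO^v,\cI_w)$ the sign statement is the theorem of \cite{BCMP26}.

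\subsection{A formula for the dual Schubert classes}

For $w,u\in W^X$, let $d(w,u)$ be the unique minimal degree of a stable rational curve from $X^w$ to $X_u$ \cite{FW,Po,BCLM}. Regard the cosets $wW_X$ and $uW_X$ as sets of vertices in the quantum Bruhat graph of the Weyl group $W$. For each $y\in uW_X$ there is a unique $\psi(y)\in wW_X$ whose directed distance to $y$ is smallest. We call the ordered pair $(w,u)$ \emph{matched} if $\psi:uW_X\to wW_X$ is a bijection.

\begin{thm}\label{thm:dual}
For any flag variety $X$ and any $w\in W^X$ we have
\[
 \cI^w=\sum_{u\,:\,(w,u)\ \mathrm{matched}}
 (-1)^{\ell(wu)+\deg(q^{d(w,u)})}\,q^{d(w,u)}\,\cO^u
\]
in $\QK_T(X)$.
\end{thm}

This proves the first conjecture in a stronger form, since each Schubert class occurs at most once, with coefficient $\pm1$, and in the smallest possible degree. By \cite[\S8.2]{BCMP22}, the theorem amounts to a computation of the M\"obius function of the quantum Bruhat order on the classes $q^d[X^u]$. The terms with $d=0$ give the M\"obius function of $W^X$, first found by Deodhar \cite{De}. When $X=G/B$, all pairs are matched, and the formula corresponds to a result of Lugo and Shimozono on affine Grassmannian elements \cite{LS}.

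\subsection{Cominuscule flag varieties}

Assume that $X$ is cominuscule. It is shown in \cite{BCMP22} that $\cO_u\star\cO^v$ contains the same powers of $q$ as the quantum cohomology product $[X_u]\star[X^v]$, apart possibly from one combinatorially defined \emph{exceptional degree}. The authors conjecture that this degree always occurs. They also ask whether the variety $\Gamma_{d-1,1}(X_u,X^v)$ always has rational singularities. This variety is swept out by the lines that meet a curve of degree $d-1$ from $X_u$ to $X^v$.

\begin{thm}\label{thm:comin}
{\rm(a)} If $X$ is cominuscule, then $q^d$ occurs in $\cO_u\star\cO^v$ exactly when it occurs in $[X_u]\star[X^v]$ or $d$ is an exceptional degree.

{\rm(b)} If $X$ is minuscule, then every $\Gamma_{d-1,1}(X_u,X^v)$ has rational singularities.

{\rm(c)} For $X=\LG(3,6)$, one of the varieties $\Gamma_{0,1}(X_u,X^v)$ is not normal.
\end{thm}

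\subsection{Strategy of proof}

Inserting a dual class at a marked point has the same effect as inserting a classical ideal sheaf and requiring vanishing along the divisor where that point bubbles off. The coefficient $c_d$ is therefore the Euler characteristic of an ideal sheaf on a Gromov--Witten variety, and its sign follows from Kawamata--Viehweg vanishing. This part of the paper adapts the argument of \cite{BCMP26}, which builds on \cite{Br,AGM}, from the third marked point to any non-empty set of marked points. In particular, the idea of obtaining a nef and big divisor from quasimaps is taken from \cite{BCMP26}.

The vanishing theorem does not give finiteness. For this we lift the quantum $K$-metric of $X$ to a product of quantum Bruhat operators on the group algebra of $W$, and invert the factors one at a time. The result cannot depend on the representative chosen in the coset $wW_X$, and this forces every coefficient to be $0$ or $\pm1$. Finiteness of \eqref{eq:A} then reduces to the known finiteness of products of structure sheaves \cite{ACT,Ka}.

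These results complement \cite{BCMP22,BCMP26} and do not supersede them. We do not obtain a positive combinatorial rule for the constants $A^{w,d}_{u,v}$. Nor do we address the conjectures of \cite{BCMP22} on the degrees in equivariant products $\cO^u\star\cO^v$, or on the higher terms in an exceptional degree.

\subsection{Organization}

Section~\ref{sec:boundary} relates the dual classes to the boundary of the Kontsevich space, and Section~\ref{sec:signs} proves the sign statement of Theorem~\ref{thm:pos}. Section~\ref{sec:qbg} proves Theorem~\ref{thm:dual} and the finiteness statement. Theorem~\ref{thm:comin} is proved in Section~\ref{sec:comin}.

\section{Dual classes and boundary divisors}\label{sec:boundary}

\subsection{Flag varieties}

Let $G$ be semisimple, with $T\subset B\subset P_X\subset G$, opposite Borel subgroup $B^-$, and unipotent radical $U\subset B$. The center of $G$ acts trivially on $X$, so we may take $G$ adjoint. Then $\Delta$ is a basis of the character lattice of $T$.

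Write $\Phi^+$ for the positive roots and $W$ for the Weyl group. The corresponding objects for the Levi subgroup of $P_X$ are $\Phi_X^+$, $\Delta_X$, and $W_X$. Let $W^X$ be the set of shortest representatives for $W/W_X$. For $w\in W^X$, the $B$-stable Schubert variety $X_w$ has dimension $\ell(w)$, and the $B^-$-stable Schubert variety $X^w$ has codimension $\ell(w)$. Let $\xi_w,\xi^w\in K_T(X)$ be the classes of the ideal sheaves of their boundaries. Then
\[
 \chi(X,\xi^u\cdot\cO_w)=\delta_{u,w}=\chi(X,\cO^u\cdot\xi_w).
\]

We use the following standard properties of a Bott--Samelson resolution $\pi:Z\to X_w$; see \cite[\S5]{BCMP26}. The map $\pi$ is $B$-equivariant and is an isomorphism over the open cell. The complement $E\subset Z$ of this cell is a simple normal crossing divisor, and it is the support of an effective ample divisor. We have $\pi_*[\cO_Z]=\cO_w$ and $\pi_*[\cO_Z(-E)]=\xi_w$. The same holds for $X^w$, with $B^-$ in place of $B$.

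\subsection{The quantum $K$-metric}

For a non-zero effective degree $d\in H_2(X,\Z)$, define $\Psi_d=(\ev_2)_*(\ev_1)^*$ on $K_T(X)$, using the evaluation maps of $\Mb_{0,2}(X,d)$. Set $\Psi=1+\sum_{d>0}q^d\Psi_d$ and $M_d=\Mb_{0,3}(X,d)$. The metric and the product are defined by
\begin{align*}
 \qp{a,b}&=\chi(X,\Psi(a)\cdot b),\\
 \qp{a\star b,c}&=\sum_{d\ge0}q^d\,\chi(M_d,\ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c).
\end{align*}
Both expressions are symmetric in their arguments, and $1=[\cO_X]$ is the unit of the product. It follows that
\begin{equation}\label{eq:psi}
 \cI^w=\Psi^{-1}(\xi^w)\qquad\text{and}\qquad \cI_w=\Psi^{-1}(\xi_w).
\end{equation}

\subsection{Boundary divisors}

We regard $M_d$ as a smooth proper Deligne--Mumford stack. Its dimension is $\dim(X)+\deg(q^d)$, its coarse space is projective, and the maps with reducible domain form a normal crossing divisor \cite{FP}.

For $0<e\le d$, let $D_{i,e}\subset M_d$ be the divisor of maps with a node that separates the $i$-th marked point from the other two, with degree $e$ on the side of the $i$-th point. Stability makes this node unique, so $D_{i,e}$ is smooth. Set $D_i=\sum_e D_{i,e}$, and $D_\Sigma=\sum_{i\in\Sigma}D_i$ for $\Sigma\subset\{1,2,3\}$. For $\Sigma=\{3\}$, the next identity is due to Givental \cite{Gi} and to Buch and Mihalcea \cite[Remark~5.3]{BM}.

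\begin{lemma}\label{lem:boundary}
Let $a_1,a_2,a_3\in K_T(X)$. Put $b_i=\Psi^{-1}(a_i)$ for $i\in\Sigma$ and $b_i=a_i$ otherwise. Then
\[
 \qp{b_1\star b_2,b_3}=\sum_{d\ge0}q^d\,
 \chi\big(M_d,[\cO(-D_\Sigma)]\cdot\ev_1^*a_1\cdot\ev_2^*a_2\cdot\ev_3^*a_3\big).
\]
\end{lemma}

\begin{proof}
We have $[\cO(-D_\Sigma)]=\prod_{i\in\Sigma}\prod_e(1-[\cO_{D_{i,e}}])$. The divisors $D_{i,e}$ meet transversally, so this is the alternating sum of the structure sheaves of their intersections.

Cut the domain at the prescribed nodes. This identifies a non-empty intersection with a fiber product over $X$ of one space $M_{d_0}$ and, for each $i\in\Sigma$, a possibly empty chain of spaces $\Mb_{0,2}(X,e')$ with $e'>0$. Every such configuration of total degree $d$ occurs once, with one sign for each member of a chain.

Evaluation maps are flat. By base change and the projection formula, a member of degree $e'$ in the $i$-th chain acts on the $i$-th insertion by $-q^{e'}\Psi_{e'}$. The sum over all chains is $\sum_{k\ge0}(1-\Psi)^k=\Psi^{-1}$.
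\end{proof}

Fix a very ample $G$-linearized line bundle $L$ on $X$. We quote the following from \cite[\S3.1 and Lemma~3.1]{BCMP26}.

\begin{lemma}\label{lem:quasimap}
There is a $G$-equivariant morphism $\Theta:M_d\to Q$ to a projective space that is injective on the maps with irreducible domain. For $1\le i\le3$ there is an effective Cartier divisor $D_i'$ with support $D_i$, and an equivariant isomorphism
$\Theta^*\cO_Q(1)\cong\cO(D_i')\otimes\ev_i^*L$.
\end{lemma}

Here $\Theta$ is Givental's morphism, which sends a stable map to a tuple of binary forms on $(\bP^1,0,1,\infty)$. The divisor $D_i'$ is defined by evaluating this tuple at the $i$-th point. The reference states the case $i=3$, and the construction is symmetric in the three points.

\section{Alternating signs}\label{sec:signs}

\subsection{A vanishing lemma}

The following form of Kawamata--Viehweg vanishing is a version for stacks of \cite[Prop.~4.3]{BCMP26}.

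\begin{lemma}\label{lem:KV}
Let $V$ be a connected smooth proper Deligne--Mumford stack over $\C$ with projective coarse space. Let $F\subset V$ be a reduced normal crossing divisor that is the support of an effective nef and big divisor $A$. Then $H^i(V,\cO(-F))=0$ for $i<\dim(V)$.
\end{lemma}

\begin{proof}
Let $\bar V$ be the coarse space, $\bar F$ the reduced image of $F$, and $\bar A$ the $\Q$-divisor that pulls back to $A$. Pushforward to $\bar V$ is exact and sends $\cO(-F)$ to $\cO(-\bar F)$. The variety $\bar V$ has quotient singularities, so it is $\Q$-factorial.

For small rational $\epsilon>0$ the divisor $\bar F-\epsilon\bar A$ is effective. On a smooth chart, $K_{\bar V}+\bar F-\epsilon\bar A$ pulls back to $K_V+F-\epsilon A-R$, where $R\ge0$ records the ramification outside $F$. Hence $(\bar V,\bar F-\epsilon\bar A)$ is klt \cite[Prop.~5.20]{KM}. Since $\bar F$ is the sum of this boundary and the nef and big divisor $\epsilon\bar A$, the result follows from \cite[Thm.~2.70]{KM}.
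\end{proof}

\subsection{Mixing spaces}

We extract equivariant coefficients as in \cite{AGM}. Given $J=(j_\beta)\in\N^\Delta$, set $S=\prod_\beta\bP^{j_\beta}$. Consider the principal $T$-bundle on $S$ for which $\C_\beta$ induces the pullback of $\cO(1)$ from the factor $\bP^{j_\beta}$. For a $T$-space $Y$, let $Y_S\to S$ be the associated bundle with fiber $Y$. Equivariant sheaves and invariant divisors on $Y$ induce sheaves and divisors on $Y_S$, which we denote by the same symbols.

Let $H\subset S$ be the sum of one hyperplane from each factor of positive dimension. The class $y_\beta$ induces minus the structure sheaf of a hyperplane. Since $\chi(\bP^k,\cO(-1))=\delta_{k,0}$, every $c\in K_T(\mathrm{point})$ satisfies
\begin{equation}\label{eq:coef}
 [y^J]\,c=(-1)^{|J|}\,\chi\big(S,c\cdot[\cO(-H)]\big).
\end{equation}
The left side is the coefficient of $y^J$ in the expansion of $c$ as a power series in the variables $y_\beta$.

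If all of these coefficients are non-negative, then $c$ is a polynomial in the $y_\beta$. To see this, suppose that $c$ involves a negative power of $1+y_\beta$, and expand $c$ in the other variables. Some coefficient is then a Laurent polynomial in $1+y_\beta$ with a pole at $y_\beta=-1$. Its Taylor coefficients eventually alternate in sign, a contradiction.

\subsection{Proof of the signs}

\begin{prop}\label{prop:signs}
With the hypotheses of Theorem~\ref{thm:pos}, set $r=\ell(w)+\deg(q^d)-\ell(u)-\ell(v)$. Then $(-1)^rc_d\in\N[\,y_\beta:\beta\in\Delta\,]$.
\end{prop}

\begin{proof}
Let $\Sigma\ne\emptyset$ be the set of $i$ for which $\cF_i$ is chosen to be a dual class. Let $\pi_i:Z_i\to X$ be Bott--Samelson resolutions of $X^u$, $X^v$, and $X_w$ for $i=1,2,3$, with boundaries $E_i$. Fix $J$ and $S$ as above. It suffices to show that $(-1)^r[y^J]\,c_d\ge0$.

\smallskip
\emph{Step 1: a transversal intersection.}
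The map $\ev_3$ is $G$-equivariant, so it is smooth on every boundary stratum of $M_d$. Hence $N=M_d\times_XZ_3$ is smooth, and the boundary of $M_d$ together with $E_3$ and $H$ forms a normal crossing divisor on $N_S$.

As a $T$-variety, $U$ is the product of the lines $\C_\alpha$ for $\alpha\in\Phi^+$. Thus $U_S$ is the total space of a globally generated vector bundle. Let $\mathcal U$ be its space of sections. The evaluation map $\mathcal U\times S\to U_S$ is smooth. Each $g\in\mathcal U$ defines an automorphism of $X_S$ over $S$. These automorphisms act trivially on $K(X_S)$, because $\mathcal U$ is an affine space containing the identity.

Let $i\in\{1,2\}$, and let $Z'$ be either $Z_i$ or an intersection of components of $E_i$. The equivariant map $G\times^{B^-}Z'\to X$ is smooth, and $U\times Z'$ is open in its source. Therefore the map $\mathcal U\times Z'_S\to X_S$ given by $(g,z)\mapsto g.\pi_i(z)$ is smooth. It follows that
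\[
 \cV=N_S\times_{(X\times X)_S}\big(\mathcal U^2\times(Z_1\times Z_2)_S\big)
\]
is smooth, where $N$ maps to $X\times X$ by $(\ev_1,\ev_2)$. It also follows that the boundary of $M_d$ and the divisors $E_1,E_2,E_3,H$ pull back to a normal crossing divisor on $\cV$.

Let $V$ be the fiber of the proper map $\cV\to\mathcal U^2$ over a general point $(g_1,g_2)$. By generic smoothness, $V$ is empty or smooth of pure dimension $r+|J|$, and these divisors restrict to a normal crossing divisor on $V$. Its complement $V^\circ$ is dense in $V$. Put
\[
 F=H+\sum_{i\in\Sigma}(D_i+E_i)\ \subset V.
\]
The fiber product defining $V$ involves smooth stacks and has the expected dimension, so it is Tor-independent. We can therefore push forward along $g_1\pi_1$, $g_2\pi_2$, and $\pi_3$. Together with \eqref{eq:psi}, Lemma~\ref{lem:boundary}, and \eqref{eq:coef}, this gives
\begin{equation}\label{eq:chi}
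 [y^J]\,c_d=(-1)^{|J|}\,\chi(V,\cO(-F)).
\end{equation}

\smallskip
\emph{Step 2: a nef and big divisor with support $F$.}
For $i\in\Sigma$, choose an effective divisor $A_i$ on $Z_i$ with support $E_i$, such that $L_i=\cO(A_i)\otimes\pi_i^*L^{-1}$ is globally generated. A large multiple of an ample divisor with this support will do. Since $L$ is $G$-linearized, we have $\ev_i^*L\cong\pi_i^*L$ on $V$. Lemma~\ref{lem:quasimap} now gives
\[
 \cO_V(D_i'+A_i)\cong\Theta^*\cO_Q(1)\otimes L_i.
\]
After twisting by a large multiple of $H$, the bundle $\cO_Q(1)$ becomes ample on $Q_S$, and $L_i$ becomes globally generated on $(Z_i)_S$. Consider the divisor
\[
 A=mH+\sum_{i\in\Sigma}(D_i'+A_i),
\]
whose support is $F$. As $\Sigma$ is non-empty, for large $m$ this is the sum of a nef divisor and the pullback of an ample divisor on $Q_S$.

The map $V^\circ\to Q_S$ is injective. Indeed, the image of a point determines the stable map, and the stable map determines the three points of the Bott--Samelson varieties. Hence $A$ is nef and big on every component of $V$.

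\smallskip
Lemma~\ref{lem:KV} and \eqref{eq:chi} now yield
\[
 (-1)^r\,[y^J]\,c_d=\dim H^{r+|J|}(V,\cO(-F))\ge0.\qedhere
\]
\end{proof}

\section{Inverting the quantum $K$-metric}\label{sec:qbg}

\subsection{The quantum Bruhat graph}

The quantum Bruhat graph has vertex set $W$. For $\alpha\in\Phi^+$ it has an edge $x\to xs_\alpha$ with label $\alpha$ in two cases:
\begin{itemize}
\item $\ell(xs_\alpha)=\ell(x)+1$, in which case the edge has weight $0$;
\item $\ell(xs_\alpha)=\ell(x)+1-2\operatorname{ht}(\alpha^\vee)$, in which case the edge has weight $\alpha^\vee$.
\end{itemize}
Every edge changes the parity of the length. The weight of a path is the sum of the weights of its edges. We need two known results.

\begin{enumerate}
\item[(Q1)] Given a reflection order on $\Phi^+$ and $x,y\in W$, exactly one path from $x$ to $y$ has strictly increasing labels, and this is a shortest path \cite[\S6]{BFP}.
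\item[(Q2)] All shortest paths from $x$ to $y$ have the same weight $\operatorname{wt}(x,y)$. A stable rational curve of degree $d$ from $(G/B)^x$ to $(G/B)_y$ exists if and only if $d\ge\operatorname{wt}(x,y)$. See \cite{Po} and \cite[Thm.~9.1]{FW}.
\end{enumerate}

Identify $H_2(X,\Z)$ with the coroot lattice modulo the coroots of $\Phi_X^+$. Write $q_\beta=q^{\beta^\vee}$, and set $\Pi=\prod_{\beta\in\Delta\smallsetminus\Delta_X}(1-q_\beta)$. The next lemma is essentially contained in \cite{Po,BCLM}.

\begin{lemma}\label{lem:metric}
Let $v,u\in W^X$. For all $x\in vW_X$ and $y\in uW_X$, the image of $\operatorname{wt}(x,y)$ in $H_2(X,\Z)$ is $d(v,u)$. Moreover, $\qp{\cO^v,\cO_u}=q^{d(v,u)}/\Pi$.
\end{lemma}

\begin{proof}
A stable curve from $(G/B)^x$ to $(G/B)_y$ projects to one from $X^v$ to $X_u$. Conversely, each component of a stable curve from $X^v$ to $X_u$ lifts to $G/B$. The lifts can be joined to each other, and to $(G/B)^x$ and $(G/B)_y$, by rational curves in the fibers of $G/B\to X$.

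By (Q2), the degrees of curves from $X^v$ to $X_u$ are therefore exactly those that are at least the image of $\operatorname{wt}(x,y)$. The two-point invariant of $\cO^v$ and $\cO_u$ is $1$ in these degrees and $0$ in all others \cite[Cor.~3.3]{BCMP13}. Summing over degrees gives the formula.
\end{proof}

Fix a reflection order in which the roots $\alpha_1<\dots<\alpha_n$ of $\Phi^+\smallsetminus\Phi_X^+$ precede all roots of $\Phi_X^+$. The reverse order is also a reflection order, so (Q1) applies to decreasing paths as well. Call a path \emph{horizontal} if none of its labels belongs to $\Phi_X^+$. The following is a form of the tilted Bruhat theorem of \cite{LNSSS}, and we include the short proof.

\begin{lemma}\label{lem:paths}
Let $C$ be a coset in $W/W_X$.

{\rm(a)} For each $x\in W$, exactly one horizontal increasing path starts at $x$ and ends in $C$.

{\rm(b)} For each $y\in W$, exactly one horizontal decreasing path starts in $C$ and ends at $y$. Its starting point is the unique element of $C$ with minimal distance to $y$.
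\end{lemma}

\begin{proof}
The coset $C$, with the edges labeled by $\Phi_X^+$, is a copy of the quantum Bruhat graph of $W_X$. Fix $z\in C$. An increasing path from $x$ to $z$ consists of a horizontal increasing path from $x$ to $C$, followed by an increasing path inside $C$. By (Q1) for $W_X$, each choice of the first part has exactly one continuation to $z$. Part (a) now follows from (Q1) for $W$.

Likewise, a decreasing path from $z$ to $y$ first stays in $C$ and is then horizontal. This gives the first claim of (b). The decreasing path from $z$ to $y$ is a shortest path, and it ends with the same horizontal path for every $z\in C$. This gives the second claim.
\end{proof}

\subsection{Proof of the formula}

Let $\Lambda=\Z[q]$. Following \cite{BFP}, define an operator $Q_\alpha$ on the free module $\Lambda W$ by setting $Q_\alpha(x)=q^e\,xs_\alpha$ if $x\to xs_\alpha$ is an edge of weight $e$, and $Q_\alpha(x)=0$ otherwise. Comparing lengths shows that both edges $x\to xs_\alpha\to x$ exist if and only if $\alpha$ is simple. Thus $Q_\alpha^2=q_\alpha$ for simple $\alpha$, and $Q_\alpha^2=0$ otherwise. The operators
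\[
 R=(1+Q_{\alpha_n})\cdots(1+Q_{\alpha_1}),\qquad
 R'=(1-Q_{\alpha_1})\cdots(1-Q_{\alpha_n})
\]
therefore satisfy
\begin{equation}\label{eq:RR}
 RR'=\Pi.
\end{equation}
Let $\varphi:\Lambda W\to\QK_T(X)$ be the $\Lambda$-linear map that sends every element of $uW_X$ to $\cO^u$.

\begin{prop}\label{prop:operator}
We have $\cI^w=\varphi(R'x)$ for every $x\in wW_X$.
\end{prop}

\begin{proof}
For $z\in vW_X$, the element $Rz$ is the weighted sum of the endpoints of the horizontal increasing paths from $z$. These are shortest paths, so Lemmas~\ref{lem:paths}(a) and \ref{lem:metric} give
\[
 \varphi(Rz)=\sum_{u\in W^X}q^{d(v,u)}\,\cO^u
 =\Pi\sum_{u\in W^X}\qp{\varphi(z),\cO_u}\,\cO^u.
\]
By linearity, the outer terms agree for all $z\in\Lambda W$. Taking $z=R'x$ and using \eqref{eq:RR}, we find $\qp{\varphi(R'x),\cO_u}=\delta_{w,u}$ for all $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
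Let $x\in wW_X$. The terms of $R'x$ correspond to the horizontal decreasing paths from $x$. By Lemma~\ref{lem:paths}(b), such a path ends at a given $y\in uW_X$ if and only if $\psi(y)=x$, and it is then unique. Its weight has image $d(w,u)$, and its sign is $(-1)^{\ell(x)+\ell(y)}$.

By Proposition~\ref{prop:operator}, the coefficient of $\cO^u$ in $\cI^w$ is thus $c\,q^{d(w,u)}$, where
\[
 c=\sum_{y\in\psi^{-1}(x)}(-1)^{\ell(x)+\ell(y)}.
\]
This holds for \emph{every} $x\in wW_X$. If $\psi$ is not surjective, we choose $x$ outside its image and obtain $c=0$. If $\psi$ is surjective, then it is bijective, because the two cosets have the same size. In this case $c=\pm1$.

It remains to find the sign. The coefficient of $\cO^u$ in $\cI^w$ equals $\qp{\cI^w\star1,\cI_u}$, and $1$ is the Schubert class of the identity element. Proposition~\ref{prop:signs} therefore gives the stated sign.
\end{proof}

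\begin{example}
Let $X=\bP^2$, and index Schubert classes by codimension. The three cosets are $\{123,132\}$, $\{213,231\}$, and $\{312,321\}$. The edges $321\to123$ and $312\to132$ show that $(2,0)$ is matched. The pair $(2,1)$ is not matched, since both $213$ and $231$ are reached sooner from $321$ than from $312$. Hence $\cI^2=\cO^2-q$.

For the variety of complete flags in $\C^3$, all pairs are matched, and
\[
 \cI^{321}=\cO^{321}-q_1\cO^{231}-q_2\cO^{312}+q_1q_2\,(\cO^{213}+\cO^{132}-1).
\]
\end{example}

\subsection{Finiteness}

Both dual bases are obtained by inverting the matrix with entries $\qp{\cO^v,\cO_u}$. Theorem~\ref{thm:dual} therefore also gives
\begin{equation}\label{eq:opposite}
 \cI_w=\sum_{x\,:\,(x,w)\ \mathrm{matched}}
 (-1)^{\ell(xw)+\deg(q^{d(x,w)})}\,q^{d(x,w)}\,\cO_x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Proposition~\ref{prop:signs}, only finiteness remains. The module $K_T(X)[q]$ is closed under the quantum product \cite{ACT,Ka}. It contains $\cF_1$, $\cF_2$, and $\cF_3$ by Theorem~\ref{thm:dual} and \eqref{eq:opposite}.

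By symmetry, we can write $\qp{\cF_1\star\cF_2,\cF_3}=\qp{\cF_i\star\cF_j,\cF_k}$ with $\cF_k$ a dual class. This is a coefficient of $\cF_i\star\cF_j\in K_T(X)[q]$ in one of the two bases of Schubert structure sheaves. It is therefore a polynomial in $q$.
\end{proof}

Pairing \eqref{eq:opposite} with $\cO^u\star\cO^v$ solves the usual recursion for the structure constants in terms of the $K$-theoretic Gromov--Witten invariants $I_d$. Here $I_d=0$ when $d$ is not effective.

\begin{cor}
For any flag variety, the coefficient of $q^d\cO^w$ in $\cO^u\star\cO^v$ is
\[
 \sum_{x\,:\,(x,w)\ \mathrm{matched}}
 (-1)^{\ell(xw)+\deg(q^{d(x,w)})}\,I_{d-d(x,w)}(\cO^u,\cO^v,\cO_x).
\]
\end{cor}

\section{Results for cominuscule flag varieties}\label{sec:comin}

\subsection{The quantum-to-classical construction}

Let $X$ be cominuscule, and let $\dist(x,y)$ be the least degree of a rational curve through $x$ and $y$. Fix $u,v\in W^X$ and a degree $d\ge1$ that is at most the diameter of $X$ for this distance. We recall what we need from \cite[\S\S5--9]{BCMP22}.

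A flag variety $Y_d$ of $G$ parametrizes the translates $\Gamma_\omega$ of a certain smooth Schubert variety in $X$. The incidence variety $Z_d=\{(\omega,z):z\in\Gamma_\omega\}$ is also a flag variety, with projections $p:Z_d\to X$ and $\tau:Z_d\to Y_d$. For a Schubert variety $\Omega\subset X$, put $Y_d(\Omega)=\tau(p^{-1}(\Omega))$ and $Z_d(\Omega)=\tau^{-1}(Y_d(\Omega))$. Then
\[
 Y=Y_d(X_u)\cap Y_d(X^v)\qquad\text{and}\qquad Z=\tau^{-1}(Y)
\]
are Richardson varieties when they are non-empty. Let $D\subset Z$ consist of the pairs $(\omega,z)$ for which $\Gamma_\omega$ contains points of $X_u$ and $X^v$ at distance at most $d-1$. It is denoted by $Z_{d-1,1}(X_u,X^v)$ in \cite{BCMP22}. Set $\Gamma=p(Z)$ and $\Gamma'=p(D)=\Gamma_{d-1,1}(X_u,X^v)$. Let $d_{\min}$ and $d_{\max}$ be the smallest and largest degrees in $[X_u]\star[X^v]$.

\begin{enumerate}
\item[(F1)] The varieties $Z$, $D$, and $\Gamma$ have rational singularities, and $Rp_*\cO_Z=\cO_\Gamma$. The coefficient of $q^d$ in $\cO_u\star\cO^v$ is $[\cO_\Gamma]-p_*[\cO_D]$ \cite[\S\S8.3--8.4]{BCMP22}.

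\item[(F2)] We have $\Gamma'=\emptyset$ for $d\le d_{\min}$, and $\Gamma'=\Gamma$ for $d>d_{\max}$. For $d_{\min}<d\le d_{\max}$, the variety $D$ is a prime divisor in $Z$, and the maps $D\to\Gamma'$, $p^{-1}(X_u)\to Y_d(X_u)$, and $p^{-1}(X^v)\to Y_d(X^v)$ are birational \cite[\S8.5]{BCMP22}.

\item[(F3)] If $d$ is exceptional, then $d=d_{\max}+1$, the number $k=\dim(Z)-\dim(\Gamma)$ is positive, and the general fibers of $D\to\Gamma$ have dimension $k-1$ and arithmetic genus one \cite[\S8.5]{BCMP22}.

\item[(F4)] The triples $(\omega,x,y)$ with $\dist(x,y)\le d-1$ form a divisor $\cD$ in the smooth variety $Z_d\times_{Y_d}Z_d$. It is a locally trivial fibration over either factor, with fibers Schubert divisors in $\Gamma_\omega$. Its class is $h_1+h_2-\eta$, where $h_1,h_2$ are the pullbacks of the ample generator $h$ of $\operatorname{Pic}(X)$, and $\eta$ is pulled back from $Y_d$ \cite[\S9]{BCMP22}.
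\end{enumerate}

\subsection{Exceptional degrees}

\begin{proof}[Proof of Theorem~\ref{thm:comin}(a)]
In view of \cite[\S8.1]{BCMP22}, we only have to show that an exceptional degree $d$ occurs. By generic base change, the class $p_*[\cO_D]$ on $\Gamma$ has rank equal to the Euler characteristic of a general fiber. By (F3), this rank is $1+(-1)^{k-1}$.

Hence, by (F1), the coefficient of $q^d$ is $(-1)^k[\cO_\Gamma]$ modulo classes whose support has smaller dimension. The lowest term of its Chern character is $(-1)^k[\Gamma]$, which is not zero.
\end{proof}

\subsection{Rational singularities}

By a \emph{boundary divisor} of a Richardson variety we mean a Richardson subvariety of codimension one defined by the same pair of opposite Borel subgroups.

\begin{lemma}\label{lem:twodivisors}
Let $Z$ be a Richardson variety in any flag variety. Suppose that $B_1$ and $B_2$ are linearly equivalent effective Weil divisors, such that $B_1+B_2$ is a reduced sum of boundary divisors. Then $R^if_*\cO_Z(-B_1)=0$ for $i>0$ and every projective morphism $f$ from $Z$.
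\end{lemma}

\begin{proof}
The inverse image of $Z$ in $G/B$ is a Richardson variety and a bundle of flag varieties over $Z$. Boundary divisors pull back to boundary divisors. By the projection formula, we may therefore assume that $Z\subset G/B$.

Kumar and Schwede \cite{KS} show that there are positive integers $b_j$, indexed by the boundary divisors $Z_j$, with the following property. For all large $m$, the divisor $C=\sum_j(1-b_j/m)Z_j$ gives a klt pair $(Z,C)$, and $-(K_Z+C)$ is ample. We take $m$ so large that $C'=C-\frac12(B_1+B_2)$ is effective.

Let $g:Z'\to Z$ be a small projective $\Q$-factorialization \cite[Cor.~1.4.3]{BCHM}, and use the same symbols for strict transforms. The pair $(Z',C')$ is klt, since $0\le C'\le C$. Using $B_1\sim B_2$, we obtain
\[
 -B_1-(K_{Z'}+C')\sim_\Q -g^*(K_Z+C),
\]
which is nef and big. By relative Kawamata--Viehweg vanishing, $\cO_{Z'}(-B_1)$ has no higher direct images under $g$ or under $fg$. Since $g$ is small, we have $g_*\cO_{Z'}(-B_1)=\cO_Z(-B_1)$. The Leray spectral sequence completes the proof.
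\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comin}(b)]
By (F1) and (F2), we may assume that $d_{\min}<d\le d_{\max}$. The birational maps $p^{-1}(X_u)\to Y_d(X_u)$ and $p^{-1}(X^v)\to Y_d(X^v)$ have normal targets. Each is therefore an isomorphism outside a union of Schubert subvarieties of codimension at least two in its target.

Let $Y^\circ\subset Y$ be the open set over which both maps are isomorphisms, and set $Z^\circ=\tau^{-1}(Y^\circ)$. Opposite Schubert varieties meet properly, so $Z\smallsetminus Z^\circ$ has codimension at least two in $Z$. We obtain morphisms $\sigma_1,\sigma_2,\sigma_3:Z^\circ\to X$. They send $(\omega,z)$ to the unique point of $\Gamma_\omega\cap X_u$, to the unique point of $\Gamma_\omega\cap X^v$, and to $z$, respectively.

Let $D_{ij}\subset Z^\circ$ be the scheme-theoretic inverse image of $\cD$ under $(\tau,\sigma_i,\sigma_j)$. The underlying set of $D_{12}$ is $D\cap Z^\circ$. Moreover, $D_{12}$ is smooth over an open subscheme of the inverse image of $X_u\times X^v$ in $\cD$. This inverse image is reduced by Kleiman transversality, since $\cD$ is $G$-stable and $X_u,X^v$ are in general position. Thus $D_{12}=D|_{Z^\circ}$ as divisors. By (F4), both $D_{13}$ and $D_{23}$ are prime divisors that dominate $Y^\circ$, and
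\begin{equation}\label{eq:three}
 D_{12}+\sigma_3^*h\ \sim\ D_{13}+\sigma_2^*h\ \sim\ D_{23}+\sigma_1^*h.
\end{equation}

Since $X$ is minuscule, the Chevalley formula shows that the restrictions of $h$ to $X_u$ and $X^v$ are represented by the reduced boundaries $\partial X_u$ and $\partial X^v$. Let $B_1$ and $B_2$ be the closures in $Z$ of
\[
 D_{13}+\sigma_2^*(\partial X^v)\qquad\text{and}\qquad D_{23}+\sigma_1^*(\partial X_u).
\]
By \eqref{eq:three} we have $D+p^*h\sim B_1\sim B_2$ on $Z$.

The divisors $D_{13}$ and $\sigma_1^*(\partial X_u)$ are restrictions of reduced $B$-stable divisors on an open subset of the Schubert variety $Z_d(X_u)$. They have no common component, because the first dominates $Y_d(X_u)$ and the second is pulled back from it. The same holds for $D_{23}$ and $\sigma_2^*(\partial X^v)$, with $B^-$ and $Z_d(X^v)$. Intersections of opposite Schubert varieties are reduced, so $B_1+B_2$ is a reduced sum of boundary divisors of $Z$.

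Lemma~\ref{lem:twodivisors} and the projection formula now give $R^ip_*\cO_Z(-D)=0$ for $i>0$. Push forward the sequence
\[
 0\to\cO_Z(-D)\to\cO_Z\to\cO_D\to0.
\]
By (F1), the map $\cO_\Gamma\to p_*\cO_D$ is surjective, and $R^ip_*\cO_D=0$ for $i>0$. Hence $Rp_*\cO_D=\cO_{\Gamma'}$. Since $D$ has rational singularities and $D\to\Gamma'$ is birational, $\Gamma'$ has rational singularities.
\end{proof}

\subsection{A non-normal curve neighborhood}

\begin{proof}[Proof of Theorem~\ref{thm:comin}(c)]
Let $X=\LG(3,6)=C_3/P_3$, and take $v=s_3$ and $u=s_2s_3$. The intersection $X_u\cap X^v$ is a $T$-stable conic, whose tangent weights are short roots. The variety $\Gamma_{0,1}(X_u,X^v)$ is the union of the lines meeting this conic. The lines through one point sweep out an irreducible threefold, so $\Gamma_{0,1}(X_u,X^v)$ is irreducible of dimension at most four.

Identify the open cell of $X$ with the space of symmetric $3\times3$ matrices $(a_{ij})$. After translating by a Weyl group element, we may assume that the conic meets this cell in the $a_{12}$-axis. Two matrices lie on a common line of $X$ exactly when their difference has rank at most one. Hence the translated variety contains $\C\times V$, where the first factor has coordinate $a_{12}$ and $V$ is the image of the finite map
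\[
 (x,y,z)\longmapsto(a_{11},a_{22},a_{33},a_{13},a_{23})=(x^2,y^2,z^2,xz,yz).
\]
The set $\C\times V$ is closed of dimension four, so it is the whole intersection with the cell.

The function $xy=(xz)(yz)/z^2$ lies in the function field of $V$ and is integral over the coordinate ring $\C[x^2,y^2,z^2,xz,yz]$. It does not belong to this ring. Therefore $V$ is not normal.
\end{proof}

\end{document}
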